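\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\O}{\mathcal O}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\title[A short proof of sine kernel universality]{A short proof of sine kernel
universality for Gaussian perturbations of Hermitian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Claeys, Neuschel and Venker gave explicit times after which Dyson's Brownian
motion with deterministic initial data has sine kernel correlations, in
particular near a zero of the initial density. We deduce their sine kernel
theorems from one inequality, valid for every matrix size, time and initial
configuration. Its proof uses contours due to Johansson and an elementary
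factorization of the saddle point equation, which both locates the saddle point
and bounds the integrand. We obtain a rate of convergence, remove a logarithmic
condition on the time and the boundedness of the initial points, and include
the case of a linearly vanishing density.
\end{abstract}

\maketitle

\section{Introduction and main results}

A small Gaussian perturbation erases the fine structure of the spectrum of a
large Hermitian matrix and replaces it by universal statistics. How small the
perturbation may be depends on how many eigenvalues lie near the point of
observation and on how evenly they are placed. Claeys, Neuschel and Venker
\cite{CNV} made this dependence explicit for
\[
Y_n(t)=M_n+\sqrt t\,H_n,
\]
where $M_n$ is a deterministic $n\times n$ Hermitian matrix and $H_n$ is a GUE
matrix, with density proportional to $\exp(-\frac n2\operatorname{Tr}H_n^2)$.
Their main result \cite[Theorem 1.3]{CNV} concerns points at which the limiting
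eigenvalue density of $M_n$ vanishes. We give a short proof of it, and of the
other theorems of that paper.

Let $a_1,\dots,a_n$ be the eigenvalues of $M_n$, whose dependence on $n$ we
suppress, and put $\mu_n=\frac1n\sum_j\delta_{a_j}$ and $P(z)=\prod_j(z-a_j)$.
By \cite{BH,J01}, the $k$-point correlation function of the eigenvalues of
$Y_n(t)$ is $\det(K_{n,t}(x_i,x_j))_{i,j\le k}$, where
\begin{equation}\label{kernel}
K_{n,t}(x,y)=\frac{e^{\frac n{2t}(y-x_0)^2}}{e^{\frac n{2t}(x-x_0)^2}}\,
\frac{n}{(2\pi i)^2t}\int_\ell dz\oint_\gamma dw\,
\frac{P(z)\,e^{\frac n{2t}(z-x)^2}}{P(w)\,e^{\frac n{2t}(w-y)^2}}\,\frac1{z-w}.
\end{equation}
Here $\gamma$ is a positively oriented circle around all $a_j$, and $\ell$ is an
upward vertical line to its right. The real parameter $x_0$ cancels in the
determinants, but must be chosen suitably for the kernel itself to converge. In
\cite{CNV} the same function is written with crossing contours and a separate
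term for the residue at $w=z$.

Formula \eqref{kernel} was used to prove bulk universality for Wigner matrices
$M_n$ in \cite{J01,J12} for fixed $t$, and in \cite{EPRSY} for
$t\ge n^{-1+\varepsilon}$. For general $M_n$, see \cite{Shch} for fixed times
and \cite{LSY} for short times at points of positive density. The Airy and
Pearcey limits which occur near zeros of higher order are studied in
\cite{CNV2,NV}. Apart from \cite{CNV}, the work closest to ours is Johansson's
paper \cite{J12}, to which we return at the end of this section.

To state the results, let $\mu$ be a probability measure on $\R$, to be thought
of as an approximation of $\mu_n$. For $x^*\in\R$ let
$t_{cr}(x^*)=(\int(x^*-a)^{-2}d\mu(a))^{-1}\ge0$. If $t>t_{cr}(x^*)$, there is a
unique $\eta\in(0,\sqrt t]$ such that
\begin{equation}\label{eta}
\int\frac{d\mu(a)}{(x^*-a)^2+\eta^2}=\frac1t.
\end{equation}
For $t\le t_{cr}(x^*)$ we set $\eta=0$. In both cases we define
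\begin{equation}\label{xt}
x_t^*=x^*+t\int\frac{(x^*-a)\,d\mu(a)}{(x^*-a)^2+\eta^2}.
\end{equation}
Biane \cite{Biane} proved that the free convolution of $\mu$ with the semicircle
law of variance $t$ has a continuous density $\psi_t$, and that
$\psi_t(x_t^*)=\eta/(\pi t)$. We use this only to identify, for
$t>t_{cr}(x^*)$, the mean spacing
\[
\Delta:=\frac1{n\psi_t(x_t^*)}=\frac{\pi t}{n\eta}.
\]
For a probability measure $\nu$ and $z$ in the upper half plane $\C^+$, we write
\[
H_{t,\nu}(z)=z+t\int\frac{d\nu(a)}{z-a}.
\]
Thus \eqref{eta} and \eqref{xt} together say that $H_{t,\mu}(x^*+i\eta)=x_t^*$.

Our first result compares two numbers,
\begin{equation}\label{bd}
b=\int\frac{\eta^4\,d\mu(a)}{((x^*-a)^2+\eta^2)^2},\qquad
d_n=\frac1n+\|F_n-F\|_\infty,
\end{equation}
where $F_n$ and $F$ are the distribution functions of $\mu_n$ and $\mu$. The
number $b$ is a smoothed version of the mass of $[x^*-\eta,x^*+\eta]$. The sine
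kernel appears as soon as this mass is large compared to the discrepancy $d_n$.

\begin{thm}\label{thm:finite}
Let $\mu$ be any probability measure on $\R$, let $a_1,\dots,a_n,x^*\in\R$,
$t>t_{cr}(x^*)$ and $R\ge1$, and suppose that $d_n\le b/(40R)$. For every real
$E$ with $|E-x_t^*|\le R\Delta$, the equation $H_{t,\mu_n}(\zeta)=E$ has exactly
one solution $\zeta\in\C^+$. With $x_0=\Re\zeta$, we have for $u,v\in[-R,R]$
\begin{equation}\label{main}
\left|\Delta\,K_{n,t}(x_t^*+u\Delta,\,x_t^*+v\Delta)
-\frac{\sin(\pi(u-v))}{\pi(u-v)}\right|\le C_R\sqrt{\frac{d_n}{b}},
\end{equation}
where $C_R$ depends only on $R$.
\end{thm}

\begin{rmk}\label{rmk:gauge}
For $E=x_t^*$, the parameter $x_0$ does not depend on $u,v$, so that
\eqref{main} passes directly to the correlation functions. For
$E=x_t^*+u\Delta$, we get the value of $x_0$ used in \cite{CNV}. The next
theorem holds with either choice.
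\end{rmk}

For the limit $n\to\infty$ we need one hypothesis.

\medskip
\noindent\textbf{Assumption.} The measures $\mu_n$ converge weakly to a
probability measure $\mu$ with a bounded density $\psi$.
\medskip

Following \cite{CNV}, we choose quantiles $q_k$ with $F(q_k)=(k-\frac12)/n$ and
measure the rigidity of the initial points by $m_n=n\max_{k\le n}|a_k-q_k|$.

\begin{thm}\label{thm:limit}
Let the Assumption hold, and let $x^*\in\R$ and $t=t_n>0$ satisfy one of the
following conditions, in which $C>0$.
\begin{enumerate}
\item[(i)] The time $t>t_{cr}(x^*)$ is fixed.
\item[(ii)] We have $\psi(x)\sim C|x-x^*|^\kappa$ as $x\to x^*$, with
$0\le\kappa<1$, and
\[
t_n\to0,\qquad \frac{n\,t_n^{\frac{1+\kappa}{1-\kappa}}}{m_n+1}\to\infty.
\]
\item[(iii)] We have $\psi(x)\sim C|x-x^*|$ as $x\to x^*$, and
\[
t_n\to0,\qquad \liminf_{n\to\infty}\,Ct_n\log\frac n{m_n+1}>1.
\]
\end{enumerate}
Then, uniformly for $u,v$ in compact subsets of $\R$,
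\[
\lim_{n\to\infty}\frac1{n\psi_t(x_t^*)}
K_{n,t}\left(x_t^*+\frac u{n\psi_t(x_t^*)},\,x_t^*+\frac v{n\psi_t(x_t^*)}\right)
=\frac{\sin(\pi(u-v))}{\pi(u-v)}.
\]
In case {\rm(ii)} the error is
$\O\big((m_n+1)^{1/2}\,n^{-1/2}\,t_n^{-\frac{1+\kappa}{2(1-\kappa)}}\big)$.
\end{thm}

\begin{rmk}
Case (ii) with $0<\kappa<1$ contains the main theorem
\cite[Theorem 1.3]{CNV}. Case (ii) with $\kappa=0$ contains
\cite[Theorem 1.2]{CNV}, and case (i) contains \cite[Theorem 1.1]{CNV}. Those
theorems also require that $\psi$ be continuous on a compact support, that the
$a_j$ be uniformly bounded and, in case (ii), that
$nt_n^{(1+\kappa)/(1-\kappa)}/(\log n)^{1+\rho}\to\infty$ for some $\rho>0$.
Case (iii) confirms the expectation in \cite[Remark 1.5]{CNV} that a slowly
vanishing time suffices for $\kappa=1$. As in \cite[Remark 1.6]{CNV}, one may
replace $m_n+1$ by $n\|F_n-F\|_\infty$: the latter is at least $1/2$, hence at
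least $nd_n/3$.
\end{rmk}

For completeness we also prove the complementary result
\cite[Theorem 1.4]{CNV}, by which a gap in the initial configuration survives
for short times. It is not needed for the theorems above.

\begin{thm}\label{thm:gap}
Suppose that no $a_j$ lies in $[x^*-\delta_n,x^*+\delta_n]$, and that
$t_n=o(\delta_n^2)$, $\varepsilon_n=o(\delta_n)$ and $x_0=x^*+o(\delta_n)$.
Then, for any $\mu$ in \eqref{xt} and uniformly for $u,v$ in compact sets,
\[
\lim_{n\to\infty}\varepsilon_n
K_{n,t_n}(x_{t_n}^*+\varepsilon_nu,\,x_{t_n}^*+\varepsilon_nv)=0.
\]
\end{thm}

Let us describe the proof and its sources. In \cite{CNV}, the $w$-contour is
Biane's curve for $\mu_n$. Its length is bounded by a discriminant argument, its
height and slope are estimated in a series of lemmas for each regime, and the
double integral is cut into seven parts, which are treated with the help of
Taylor expansions. We use instead the hyperbola found by Johansson
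\cite[Section 2.3]{J12}, whose shape does not depend on $\mu_n$. Lemma
\ref{lem:descent} and the resulting bound \eqref{Ibound} are due to him, up to
normalization and constants \cite[Lemma 2.7 and Theorem 2.1]{J12}; we prove them
in full. His bound is expressed through three functionals of the configuration.
He estimates these one by one for Wigner matrices at a fixed time, after
locating an averaged saddle point by Hurwitz's theorem
\cite[Lemmas 2.4 and 2.6]{J12}.

Our contribution is to base the whole argument on the factorization in Lemma
\ref{lem:factor}. Applied to $\mu_n$, it gives Johansson's contour bounds from a
single inequality, in place of his computation in real coordinates. Applied to
$\mu$, the same inequality is the lower bound required by Rouch\'e's theorem.
This locates the saddle point on every scale and without any regularity of
$\mu$, so that the different regimes need no separate analysis. The order of
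vanishing of $\psi$ enters only at the very end, through a lower bound on $b$.

Theorem \ref{thm:finite} is proved in Section \ref{sec:finite}, and Theorem
\ref{thm:limit} is deduced from it in Section \ref{sec:limit}. Section
\ref{sec:gap} deals with Theorem \ref{thm:gap}.

\section{Proof of Theorem \ref{thm:finite}}\label{sec:finite}

\subsection{Auxiliary results}

If $H_{t,\nu}$ takes a real value at some point, it takes the same value at the
conjugate point. We move these two points to $\pm i$ and divide them out.

\begin{lemma}\label{lem:factor}
Let $\nu$ be a probability measure and let $\xi+is\in\C^+$ be such that
$H_{t,\nu}(\xi+is)$ is real. Write $\alpha=(a-\xi)/s$. Then for $w\in\C^+$
\begin{equation}\label{factor}
\frac st\big(H_{t,\nu}(\xi+sw)-H_{t,\nu}(\xi+is)\big)=(w^2+1)\,g(w),
\end{equation}
where
\begin{equation}\label{key}
-\Im g(w)\ge\frac{\Im w}{1+|w|^2}\int\frac{d\nu(a)}{(1+\alpha^2)^2}.
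\end{equation}
\end{lemma}

\begin{proof}
The condition $\Im H_{t,\nu}(\xi+is)=0$ reads
$s^2/t=\int(1+\alpha^2)^{-1}d\nu(a)$. The left-hand side of \eqref{factor} is
therefore
\[
\int\left(\frac{w-i}{1+\alpha^2}+\frac1{w-\alpha}-\frac1{i-\alpha}\right)d\nu(a)
=(w^2+1)\int\frac{d\nu(a)}{(1+\alpha^2)(w-\alpha)}.
\]
Let $g(w)$ be the last integral. Then \eqref{key} follows from
$-\Im\frac1{w-\alpha}=\frac{\Im w}{|w-\alpha|^2}$ and the Cauchy--Schwarz
inequality $|w-\alpha|^2\le(1+|w|^2)(1+\alpha^2)$.
\end{proof}

For the rest of the section the hypotheses of Theorem \ref{thm:finite} are in
force, and we put $r=20Rd_n/b\le1/2$.

\begin{lemma}\label{lem:saddle}
The equation $H_{t,\mu_n}(\zeta)=E$ has exactly one solution $\zeta=x_0+is$ in
$\C^+$. It satisfies
\begin{equation}\label{saddle}
|\zeta-(x^*+i\eta)|\le r\eta,\qquad
N:=\sum_{j=1}^n\frac{s^4}{|\zeta-a_j|^4}\ge\frac b{100\,d_n}.
\end{equation}
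\end{lemma}

\begin{proof}
For smooth $\varphi$ with integrable derivative, integration by parts gives
\begin{equation}\label{parts}
\left|\int\varphi\,d\mu_n-\int\varphi\,d\mu\right|
\le\|F_n-F\|_\infty\int_\R|\varphi'(a)|\,da.
\end{equation}
We compare the functions
\[
f(w)=\frac\eta t\big(H_{t,\mu}(x^*+\eta w)-x_t^*\big),\qquad
f_n(w)=\frac\eta t\big(H_{t,\mu_n}(x^*+\eta w)-E\big)
\]
on the circle $|w-i|=r$. There we have $\Im w\ge\frac12$, $|w+i|\ge\frac32$ and
$1+|w|^2=r^2+2\Im w\le\frac52\Im w$. Lemma \ref{lem:factor} for $\mu$ yields
\[
|f(w)|\ge r\cdot\tfrac32\cdot\tfrac25\,b=12Rd_n,
\]
while \eqref{parts} with $\varphi(a)=\eta/(x^*+\eta w-a)$ yields
\[
|f_n(w)-f(w)|\le\frac{\pi\|F_n-F\|_\infty}{\Im w}+\frac{\pi R}n\le2\pi Rd_n.
\]
Since $f(i)=0$, Rouch\'e's theorem provides a zero of $f_n$ inside the circle,
and hence a solution $\zeta$ satisfying the first inequality. It is unique by
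Lemma \ref{lem:factor} for $\mu_n$, because $g$ has no zeros in $\C^+$.

Next, $s\ge\eta/2$ and $|\zeta-a|\le\frac32|x^*+i\eta-a|$ for real $a$. The
function $\varphi(a)=\eta^4/|x^*+i\eta-a|^4$ has total variation $2$, so by
\eqref{parts}
\[
N\ge\frac n{81}\int\varphi\,d\mu_n\ge\frac{n(b-2d_n)}{81}
\ge\frac{nb}{100}\ge\frac b{100\,d_n}.\qedhere
\]
\end{proof}

With this $\zeta=x_0+is$, define
\[
Q(z)=P(x_0+sz)\,e^{\frac n{2t}(x_0+sz-E)^2},\qquad
\Gamma=\{p+iq:\ q^2=1+p^2/3\}.
\]
The hyperbola $\Gamma$ and the imaginary axis make up the set on which
$w^3/3+w$, a primitive of the factor $w^2+1$ in \eqref{factor}, is purely
imaginary.

\begin{lemma}\label{lem:descent}
For $\tau\in\R$ and $w=p+iq\in\Gamma$, we have
\[
|Q(i\tau)|\le|Q(i)|\,e^{-N(|\tau|-1)^2/6},\qquad
|Q(w)|\ge|Q(i)|\,e^{Np^2/3}.
\]
\end{lemma}

\begin{proof}
Since $|Q(\bar w)|=|Q(w)|$, it suffices to work in $\C^+$. Lemma
\ref{lem:factor} for $\mu_n$ gives $Q'(w)/Q(w)=n(w^2+1)g(w)$. Along a path on
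which $w^3/3+w=ih$ with $h$ real, we thus have
\[
d\log|Q(w)|=-n\Im g(w)\,dh,\qquad\text{where}\quad
-n\Im g(w)\ge\frac{N\,\Im w}{1+|w|^2}.
\]

For $w=i\tau$ we have $dh=(1-\tau^2)\,d\tau$. Hence
$\frac d{d\tau}\log|Q(i\tau)|$ has the sign of $1-\tau$, and its modulus is at
least $N|1-\tau^2|\tau/(1+\tau^2)\ge N|1-\tau|\min(\tau,1)$. Integration
between $\tau$ and $1$ gives the first inequality.

On $\Gamma$ we have $h=\frac83q^3-2q$ and $1+|w|^2=4q^2-2$. On each of the two
arcs issuing from $i$, it follows that
$\frac d{dq}\log|Q(w)|\ge Nq\,\frac{8q^2-2}{4q^2-2}\ge2Nq$. Therefore
$\log|Q(w)/Q(i)|\ge N(q^2-1)=Np^2/3$.
\end{proof}

\subsection{Decomposition of the kernel}\label{sec:decomposition}

Let $x=x_t^*+u\Delta$ and $y=x_t^*+v\Delta$ with $u,v\in[-R,R]$, and put
\[
\theta=\frac s\eta,\qquad u'=\theta\,\frac{x-E}\Delta,\qquad
v'=\theta\,\frac{y-E}\Delta.
\]
Then $|\theta-1|\le r$, $|v'|\le3R$ and $v'-u'=\theta(v-u)$. Replacing $z,w$ by
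$x_0+sz$, $x_0+sw$ in \eqref{kernel}, and keeping the names of the contours, we
find
\[
\Delta\,K_{n,t}(x,y)=\frac{\pi\theta}{(2\pi i)^2}\int_\ell dz\oint_\gamma dw\,
\Phi(z,w),\qquad
\Phi(z,w)=\frac{Q(z)}{Q(w)}\,\frac{e^{\pi(v'w-u'z)}}{z-w}.
\]
Let $T(z)$ be the sum of the residues of $\Phi(z,\cdot)$ at the zeros of $Q$. A
zero $\alpha$ of multiplicity $m$ contributes $Q(z)e^{-\pi u'z}$ times a linear
combination of $(z-\alpha)^{-1},\dots,(z-\alpha)^{-m}$. So $T$ is entire and has
Gaussian decay in vertical strips, and we may shift $\ell$ to obtain
\[
\Delta\,K_{n,t}(x,y)=\frac\theta{2i}\int_{i\R}T(z)\,dz.
\]
Orient $\Gamma$ as the boundary of the region between its two branches. This
region contains the zeros of $Q$, which are real, and $1/Q$ has Gaussian decay
in it because $\Re(w^2)\ge\frac23(\Re w)^2-1$ there. For
$z\in i\R\setminus\{0,\pm i\}$, the residue theorem gives
\[
T(z)=1_{\{|z|<1\}}\,e^{\pi\theta(v-u)z}+\frac1{2\pi i}\int_\Gamma\Phi(z,w)\,dw.
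\]
Consequently $\Delta\,K_{n,t}(x,y)=A_n+I_n$, where
\[
A_n=\frac12\int_{-\theta}^\theta e^{i\pi(v-u)\tau}d\tau,\qquad
I_n=-\frac\theta{4\pi}\int_{i\R}dz\int_\Gamma dw\,\Phi(z,w).
\]

\subsection{Estimation of \texorpdfstring{$A_n$ and $I_n$}{An and In}}

For $\theta=1$ the term $A_n$ is the sine kernel, so
\begin{equation}\label{Abound}
\left|A_n-\frac{\sin(\pi(u-v))}{\pi(u-v)}\right|\le|\theta-1|\le\frac{20Rd_n}b.
\end{equation}
In $I_n$, write $z=i\tau$, $w=p+iq$ and $\varrho=(p^2+(|\tau|-1)^2)^{1/2}$. We
have $|p|\le|z-w|$. Since $0\le|q|-1\le|p|$, we also have
$\big||\tau|-1\big|\le2|z-w|$. Thus $\varrho\le3|z-w|$, and Lemma
\ref{lem:descent} gives
\[
|\Phi(z,w)|\le\frac3\varrho\,e^{-N\varrho^2/6+3\pi R\varrho}.
\]
Moreover $|dw|\le2\,dp$. For each of the four choices of the signs of $\tau$ and
$q$, we pass to polar coordinates in the $(p,|\tau|-1)$-plane. This leads to
\begin{equation}\label{Ibound}
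|I_n|\le12\,\theta\int_0^\infty e^{-N\varrho^2/6+3\pi R\varrho}\,d\varrho
\le18\sqrt{\frac{6\pi}N}\;e^{27\pi^2R^2/(2N)}.
\end{equation}
By \eqref{saddle} we have $N\ge b/(100d_n)\ge2/5$. Hence \eqref{Abound} and
\eqref{Ibound} imply \eqref{main}, which proves Theorem \ref{thm:finite}.\qed

\section{Proof of Theorem \ref{thm:limit}}\label{sec:limit}

By Theorem \ref{thm:finite}, we only have to show that $d_n/b\to0$.

In case (i), $b>0$ does not depend on $n$. Also $d_n\to0$, because distribution
functions which converge weakly to a continuous one converge uniformly.

For the other cases, note that the empirical distribution function of the
quantiles $q_k$ is within $1/(2n)$ of $F$, that $|a_k-q_k|\le m_n/n$, and that
$F$ has Lipschitz constant $\|\psi\|_\infty$. Therefore
\begin{equation}\label{dn}
d_n\le\frac{\|\psi\|_\infty m_n+3/2}n.
\end{equation}
Put $\kappa=1$ in case (iii). As $\kappa\le1$, we have $t_{cr}(x^*)=0$, and so
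$0<\eta\le\sqrt{t_n}\to0$. For some $c>0$ and all large $n$, the interval
$[x^*-\eta,x^*+\eta]$ then has $\mu$-measure at least $c\eta^{1+\kappa}$.
Restricting the integrals in \eqref{eta} and \eqref{bd} to this interval
(compare \cite[Lemma 4.1]{CNV}), we get
\begin{equation}\label{lower}
\frac1{t_n}\ge\frac c2\,\eta^{\kappa-1},\qquad b\ge\frac c4\,\eta^{1+\kappa}.
\end{equation}

In case (ii), these two inequalities give
$b\ge\frac c4(ct_n/2)^{\frac{1+\kappa}{1-\kappa}}$. With \eqref{dn} we conclude
that
\[
\frac{d_n}b=\O\left(\frac{m_n+1}{n\,t_n^{\frac{1+\kappa}{1-\kappa}}}\right)\to0,
\]
and \eqref{main} gives the limit together with the stated rate.

In case (iii), we use
$\int_{-\delta}^\delta\frac{|a|\,da}{a^2+\eta^2}=\log(1+\delta^2/\eta^2)$ for
arbitrarily small fixed $\delta$. Then \eqref{eta} becomes
$1/t_n=(C+o(1))\log\eta^{-2}$. By \eqref{dn} and \eqref{lower},
\[
\log\frac b{d_n}\ge\log\frac n{m_n+1}-\frac{1+o(1)}{Ct_n}\to\infty.
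\]
This proves Theorem \ref{thm:limit}.\qed

\section{Proof of Theorem \ref{thm:gap}}\label{sec:gap}

We drop the index $n$ from $t_n$ and $\delta_n$. If
$\int|\zeta-a|^{-2}d\nu(a)\le1/t$, then $|H_{t,\nu}(\zeta)-\zeta|\le\sqrt t$ by
the Cauchy--Schwarz inequality. For $\nu=\mu$ this gives
$|x_t^*-x^*|\le\sqrt t$, so the arguments $x,y$ of the kernel are
$x^*+o(\delta)$. For $\nu=\mu_n$ it shows that the saddle point used as $x_0$ in
\cite{CNV} is within $\sqrt t$ of $x$, and thus satisfies our hypothesis.

Put $\Lambda=n\delta^2/t$, $\alpha_j=(a_j-x_0)/\delta$, $u'=(x-x_0)/\delta$ and
$v'=(y-x_0)/\delta$. Then $\Lambda/n\to\infty$, $v'\to0$, and
$|\alpha_j|\ge1/2$ for large $n$. Replacing $z,w$ by $x_0+\delta z$,
$x_0+\delta w$ in \eqref{kernel} and moving the contours as in Section
\ref{sec:decomposition}, we obtain
\[
\delta\,K_{n,t}(x,y)=\frac\Lambda{(2\pi i)^2}\int_{i\R}dz\int_{\partial W}dw\,
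\frac{e^{\Lambda(z^2/2-u'z-w^2/2+v'w)}}{z-w}
\prod_{j=1}^n\frac{1-z/\alpha_j}{1-w/\alpha_j}.
\]
Here $W=\{w:|\Re w|>\frac14+2|\Im w|\}$ contains all $\alpha_j$ and does not
meet $i\R$, so no residue arises from $w=z$. On these contours
\[
|z-w|\ge\tfrac14,\quad |w|\ge\tfrac14,\quad \Re(w^2)\ge\tfrac35|w|^2,\quad
|1-z/\alpha_j|\le e^{2|z|^2},\quad |1-w/\alpha_j|\ge\tfrac15,
\]
the last because $\operatorname{dist}(\alpha_j,\partial W)
=(|\alpha_j|-\frac14)/\sqrt5$. For large $n$ the integrand is therefore at most
$4e^{-\Lambda(|z|^2+|w|^2)/4}$ in modulus, and the double integral is
$\O(1/\Lambda)$. Hence
$\varepsilon_nK_{n,t}(x,y)=\O(\varepsilon_n/\delta)\to0$.\qed

\end{document}
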